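\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{A short proof of the a priori estimates for weighted cscK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimates of Di Nezza, Jubert and Lahdili for weighted cscK metrics on a compact K\"ahler manifold. It consists of three applications of the maximum principle and one integral identity, and it works for every positive weight. It uses no Moser iteration and no weighted version of the Aubin--Yau, Chern--Lu or Bochner formulas.
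\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chen and Cheng \cite{CC} proved that a constant scalar curvature K\"ahler (cscK) metric is controlled to all orders by its entropy. Di Nezza, Jubert and Lahdili \cite{DJL}, following the approach of Deruelle and Di Nezza \cite{DD}, extended this to Lahdili's weighted cscK metrics \cite{Lah}. Han and Liu \cite{HL} did so independently. In both papers the second order estimate requires a log-concave weight. Jubert and Pan \cite{JP} recently removed this hypothesis, by reproving the intermediate integral estimate with a weighted Chern--Lu inequality. The purpose of this paper is to give a simpler proof of the whole chain of estimates.

\subsection{The weighted cscK equation}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and let $\T\subset\mathrm{Aut}_{\mathrm{red}}(X)$ be a compact torus preserving $\omega_0$. We write $\K$ for the set of smooth $\T$-invariant functions $\varphi$ such that $\omega_\varphi:=\omega_0+dd^c\varphi>0$, where $dd^c=2i\partial\bar\partial$. Fix a basis $\xi_1,\dots,\xi_r$ of the Lie algebra of $\T$ and a moment map $\mu_0=(\mu_0^a):X\to\R^r$ for $\omega_0$. For $\varphi\in\K$, the functions
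\[
\mu^a_\varphi:=\mu_0^a+d^c\varphi(\xi_a)\qquad\text{satisfy}\qquad d\mu^a_\varphi=-\omega_\varphi(\xi_a,\cdot),
\]
and the compact polytope $P=\mu_\varphi(X)$ does not depend on $\varphi$ \cite[Lemma 1]{Lah}.

Given weights $\wv\in C^\infty(P,\R_{>0})$ and $\ww\in C^\infty(P,\R)$, the metric $\omega_\varphi$ is \emph{$(\wv,\ww)$-cscK} if
\begin{equation}\label{eq:wcsck}
\Scal_\wv(\omega_\varphi):=\wv(\mu_\varphi)\Scal(\omega_\varphi)-2\Delta_\varphi\wv(\mu_\varphi)+\sum_{a,b}\wv_{,ab}(\mu_\varphi)\,g_\varphi(\xi_a,\xi_b)=\ww(\mu_\varphi).
\end{equation}
Extremal metrics and K\"ahler--Ricci solitons are special cases. We set
\[
f:=\log\frac{\omega_\varphi^n}{\omega_0^n},\qquad F:=f+\log\wv(\mu_\varphi),\qquad \Ent(\varphi):=\int_Xf\,\omega_\varphi^n .
\]

\subsection{Main results and outline of the proof}
Throughout, $\varphi\in\K$ is a solution of \eqref{eq:wcsck} normalized by $\sup_X\varphi=0$. The following are Theorems A and B of \cite{DJL}, the second without the assumption that $\wv$ is log-concave.

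\begin{mainthm}\label{thm:A}
We have $\|\varphi\|_{C^0}+\|F\|_{C^0}\le C$, where $C$ depends only on $n$, $\omega_0$, $\wv$, $\ww$ and an upper bound for $\Ent(\varphi)$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
We have
\[
\max_X\big(|dF|_\varphi^2+\Lambda_0(\omega_\varphi)\big)\le C,
\]
where $C$ depends only on $n$, $\omega_0$, $\wv$, $\ww$ and upper bounds for $\|\varphi\|_{C^0}$ and $\|F\|_{C^0}$.
\end{mainthm}

Estimates of all orders follow (Corollary \ref{cor:higher}). The statements are known by \cite{DJL,HL,JP}, and our contribution is the proof. It keeps the three stages of \cite{DD,DJL} and shortens each of them.

\smallskip
\emph{The $C^0$-estimate.} As in \cite{CC}, we compare with the solution of an auxiliary Monge--Amp\`ere equation. We build its right-hand side from $F-A\varphi$ rather than from $F$, an idea of Guo and Phong \cite{GP} (see \cite{PT} for the weighted case). A linear test function then suffices, and the relative capacity estimates of \cite{DD,DJL} are not needed.

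\smallskip
\emph{The integral estimate.} We construct a bounded function $h$ such that
\[
\Delta_\varphi h\ge|dh|_\varphi|df|_\varphi+|df|_\varphi^2+\Lambda_\varphi(\omega_0)-C .
\]
This inequality does not mention the weight. Together with the ordinary Aubin--Yau inequality, it bounds $\Lambda_0(\omega_\varphi)$ in every $L^p$ in a few lines, because its right-hand side contains exactly the error terms of an integration by parts. Integrating the Aubin--Yau inequality by parts goes back to \cite{CC}. One ingredient of $h$ is $|\mu_\varphi|^2$. A remark in the introduction of \cite{JP}, attributed there to a language model, suggests that adding this term may let the Aubin--Yau method dispense with log-concavity.

\smallskip
\emph{The pointwise estimate.} We apply the Bochner identity of \cite{CC}, in its unweighted form, to $f$. (The gradient estimate of \cite{HL} is also phrased in terms of $F-\log\wv$.) The $L^p$ bounds and a second auxiliary Monge--Amp\`ere equation give a bounded function whose Laplacian dominates any prescribed power of $\Lambda_0(\omega_\varphi)$. Crude bounds on the error terms are therefore enough, and the maximum principle takes the place of the Sobolev inequality and Moser iteration. This step is close in spirit to the use of ABP-type principles for the gradient estimate of the Monge--Amp\`ere equation in \cite{GPT,Liu}.

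\subsection{Notation}
We abbreviate $\omega=\omega_\varphi$, $g=g_\varphi$ and $\mu=\mu_\varphi$. The trace $\Lambda$, the Laplacian $\Delta=\Lambda dd^c=\mathrm{div}\,\mathrm{grad}$ and the norm $|\cdot|$ refer to $\omega$, and carry a subscript $0$ when they refer to $\omega_0$. In coordinates, $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, $\Delta u=2g^{j\bar k}u_{j\bar k}$ and $|du|^2=2g^{j\bar k}u_ju_{\bar k}$. We put
\[
\sigma:=\Lambda_0(\omega),\qquad\tau:=\Lambda(\omega_0),\qquad\rho:=\Ric(\omega_0),
\]
so that $\Ric(\omega)=\rho-\frac12dd^cf$ and $\Scal(\omega)=2\Lambda\rho-\Delta f$. The weights and their derivatives are always evaluated at $\mu$. The letters $c,C$ denote positive constants that may change from line to line. They depend on the fixed data $(X,\omega_0,\T,\mu_0,\wv,\ww)$ and on the bounds allowed in the theorem being proved.

\subsection{Plan of the paper}
Section \ref{s:prelim} states the results we use on the Monge--Amp\`ere equation, and Section \ref{s:system} rewrites \eqref{eq:wcsck}. The three stages above occupy Sections \ref{s:c0}, \ref{s:lp} and \ref{s:c2}.

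\section{Preliminaries on the Monge--Amp\`ere equation}\label{s:prelim}

We rely on two classical theorems. All $L^p$ norms are taken with respect to $\omega_0^n$.

\begin{theorem}[{\cite[Proposition 2.1]{Tian}}]\label{thm:alpha}
There are $\alpha\in(0,1]$ and $C>0$, depending only on $(X,\omega_0)$, such that $\int_Xe^{-\alpha\psi}\omega_0^n\le C$ for every $\psi\in\K$ with $\sup_X\psi=0$.
\end{theorem}

\begin{theorem}[Yau \cite{Yau}, Ko{\l}odziej \cite{Kol}]\label{thm:YK}
Let $\phi>0$ be a smooth function with $\int_X\phi\,\omega_0^n=\int_X\omega_0^n$. There is a unique smooth $\psi$ with $\omega_\psi>0$, $\omega_\psi^n=\phi\,\omega_0^n$ and $\sup_X\psi=0$. Moreover, $\|\psi\|_{C^0}$ is bounded in terms of $(X,\omega_0)$ and an upper bound for $\|\phi\|_{L^2}$.
\end{theorem}

Let $k>0$ be a smooth $\T$-invariant function, and let $\bar k$ be its average with respect to $\omega^n$. The \emph{auxiliary potential of $k$} is the solution $\psi$ of
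\[
\omega_\psi^n=(k/\bar k)\,\omega^n,\qquad\sup_X\psi=0 .
\]
It is $\T$-invariant by uniqueness, so $\psi\in\K$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:aux}
\Delta\psi=\Lambda(\omega_\psi)-\tau\ge n\,(k/\bar k)^{1/n}-\tau .
\end{equation}

\section{The weighted cscK equation as an elliptic system}\label{s:system}

Here we derive the equations satisfied by $f$, $F$ and $\mu$. The gradient of $\mu^a$ with respect to $g$ is the vector field $Z_a:=-J\xi_a$, which does not depend on $\varphi$. Set $\ell_a:=\wv_{,a}/\wv$ and $\delta_a:=\Delta_0\mu_0^a$; these are uniformly bounded functions. The weighted Laplacian is
\[
Lu:=\Delta u+g\big(d\log\wv(\mu),du\big)=\Delta u+\sum_a\ell_aZ_au .
\]

\begin{prop}\label{prop:system}
The following identities hold:
\begin{align}
\Delta f&=2\Lambda\rho-\frac{\ww}{\wv}-\sum_{a,b}\frac{\wv_{,ab}}{\wv}\,g(\xi_a,\xi_b)-2\sum_a\ell_a(Z_af+\delta_a),\label{eq:f}\\
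LF&=2\Lambda\rho-\frac{\ww}{\wv}-\sum_a\ell_a\delta_a,\label{eq:F}\\
L\mu^a&=Z_aF+\delta_a.\label{eq:mu}
\end{align}
Moreover, $|L\psi-\Delta\psi|\le C$ for all $\psi\in\K$.
\end{prop}

\begin{proof}
Taking the Lie derivative of $\omega^n=e^f\omega_0^n$ along $Z_a$ gives $\Delta\mu^a=Z_af+\delta_a$. Adding $Z_a\log\wv(\mu)$ to both sides, we get \eqref{eq:mu}. By the chain rule,
\[
L\log\wv(\mu)=\frac{\Delta\wv(\mu)}{\wv}=\sum_a\ell_a(Z_af+\delta_a)+\sum_{a,b}\frac{\wv_{,ab}}{\wv}\,g(\xi_a,\xi_b).
\]
Inserting this and $\Scal(\omega)=2\Lambda\rho-\Delta f$ into \eqref{eq:wcsck} gives \eqref{eq:f}. Adding it to $Lf=\Delta f+\sum_a\ell_aZ_af$ and using \eqref{eq:f} gives \eqref{eq:F}. Finally, $Z_a\psi=d^c\psi(\xi_a)=\mu_\psi^a-\mu_0^a$ is bounded because $P$ is compact.
\end{proof}

The computation is reversible, so \eqref{eq:F} is equivalent to \eqref{eq:wcsck}; it is the form of the equation used in \cite{DJL}. Fix $A>1$ such that $-(A-1)\omega_0\le2\rho\le(A-1)\omega_0$. Since $\Delta\varphi=n-\tau$, the proposition yields
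\begin{equation}\label{eq:basic}
|LF|\le(A-1)\tau+C,\qquad|L\varphi+\tau|\le C .
\end{equation}

\section{$C^0$-estimates}\label{s:c0}

In this section the constants may depend on an upper bound for $\Ent(\varphi)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $H:=F-A\varphi\ge F$, and let $\psi$ be the auxiliary potential of $k:=\sqrt{1+H^2}$. Note that $1\le k\le1+|H|\le e^{|H|}$.

We first bound $\bar k$. Since $fe^f\ge-1$, we have $\int_X|f|\,\omega^n\le\Ent(\varphi)+C$. The inequality $xe^y\le ye^y+e^x$, with $x=-\alpha\varphi$ and $y=f$, together with Theorem \ref{thm:alpha}, gives $\alpha\int_X|\varphi|\,\omega^n\le\Ent(\varphi)+C$. Hence $1\le\bar k\le C$.

By \eqref{eq:basic} we have $LH\ge\tau-C$. With $\varepsilon:=\alpha/4<1$, inequality \eqref{eq:aux} and the last assertion of Proposition \ref{prop:system} give
\[
L(H+\varepsilon\psi)\ge c\,k^{1/n}-C .
\]
At a maximum point of $H+\varepsilon\psi$ we thus have $H\le k\le C$. As $\psi\le0$, it follows that
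\begin{equation}\label{eq:H}
H\le C-\varepsilon\psi\quad\text{on }X.
\end{equation}
Since $f\le H+C$, we deduce
\[
e^f\le ke^f\le Ce^{|H|+H}\le Ce^{-\alpha\psi/2}.
\]
By Theorem \ref{thm:alpha}, the densities $e^f$ of $\omega_\varphi^n$ and $ke^f/\bar k$ of $\omega_\psi^n$ are bounded in $L^2$. Theorem \ref{thm:YK} then bounds both $\varphi$ and $\psi$, and \eqref{eq:H} gives $F\le C$.

For the lower bound, \eqref{eq:basic} gives $L(F+A\varphi)\le C-\tau$. At a minimum point of $F+A\varphi$ we have $ne^{-f/n}\le\tau\le C$, and so $F\ge-C$ there. Since $\varphi$ is bounded, $F\ge-C$ everywhere.
\end{proof}

\section{Integral $C^2$-estimates}\label{s:lp}

From now on the constants depend on bounds for $\|\varphi\|_{C^0}$ and $\|F\|_{C^0}$ instead of the entropy. In particular $|f|\le C$. We prove the following.

\begin{theorem}\label{thm:lp}
For every $p\ge1$ there is a constant $C_p$ such that $\|\sigma\|_{L^p}\le C_p$.
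\end{theorem}

The eigenvalues $\lambda_1,\dots,\lambda_n$ of $\omega$ with respect to $\omega_0$ have product $e^f$, and $\sigma=\sum\lambda_j$, $\tau=\sum\lambda_j^{-1}$. Hence
\begin{equation}\label{eq:traces}
\tau^{-1}\omega_0\le\omega\le\sigma\omega_0,\qquad c\le\sigma\le C\tau^n,\qquad c\le\tau\le C\sigma^n .
\end{equation}
We begin by recalling the classical inequality of Aubin and Yau \cite{Aub,Yau}, which holds for any two K\"ahler metrics.

\begin{lemma}\label{lem:AY}
There is a function $Q\ge0$ with $|\nabla^0\omega|_0^2\le C\sigma^2Q$ such that
\[
\Delta\sigma\ge\Delta_0f+Q-C_0\sigma\tau,\qquad\Delta\log\sigma\ge\frac{\Delta_0f}{\sigma}-C_0\tau,
\]
where $\nabla^0$ is the Levi-Civita connection of $\omega_0$ and $C_0$ depends only on $\omega_0$.
\end{lemma}

\begin{proof}
At a given point, take normal coordinates for $\omega_0$ in which $g_{j\bar k}=\lambda_j\delta_{jk}$. Applying $\Delta_0$ to $\log\det g=f+\log\det g_0$ gives Yau's identity \cite[\S2]{Yau}
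\[
\Delta\sigma=\Delta_0f+Q+2\sum_{j,k}R^0_{j\bar jk\bar k}\Big(\frac{\lambda_j}{\lambda_k}-1\Big),\qquad Q:=2\sum_{i,j,k}\frac{|\partial_ig_{j\bar k}|^2}{\lambda_j\lambda_k},
\]
where $R^0$ is the curvature of $\omega_0$. This gives the bound on $\nabla^0\omega$ and, since $\sigma\tau\ge1$, the first inequality. As $\partial_k\sigma=\sum_j\partial_jg_{k\bar j}$, the Cauchy--Schwarz inequality gives $|d\sigma|^2\le\sigma Q$. The second inequality follows.
\end{proof}

The next lemma is the only place in this section where the equation is used.

\begin{lemma}\label{lem:h}
There is a smooth function $h$ with $1\le h\le C$ and
\begin{equation}\label{eq:h}
\Delta h\ge|dh||df|+|df|^2+\tau-C .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:mu}, \eqref{eq:basic} and $|Z_aF|\le|d\mu^a||dF|$. Since $\mu$ and $F$ are bounded,
\begin{align*}
L\big((\mu^a)^2\big)&=2|d\mu^a|^2+2\mu^a(Z_aF+\delta_a)\ge|d\mu^a|^2-C|dF|^2-C,\\
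L(F^2)&=2|dF|^2+2F\,LF\ge2|dF|^2-C\tau-C,\\
L(-\varphi)&\ge\tau-C .
\end{align*}
Let $E:=\big(|dF|^2+\sum_a|d\mu^a|^2\big)^{1/2}$. Choosing first $K_1$ and then $K_2$ large, we see that the bounded nonnegative function
\[
h_0:=\sum_a(\mu^a)^2+K_1F^2-K_2\varphi
\]
satisfies $Lh_0\ge E^2+\tau-C$. Both $|d\log\wv(\mu)|$ and $|df|$ are at most $C_1E$, for some constant $C_1\ge1$. Therefore
\[
\Delta h_0-|dh_0||df|\ge E^2+\tau-C-2C_1E|dh_0|\ge\tfrac12E^2+\tau-C-2C_1^2|dh_0|^2 .
\]
Set $\kappa:=2C_1^2$ and $h:=e^{\kappa h_0}\ge1$. Then
\[
\Delta h-|dh||df|=\kappa h\big(\Delta h_0+\kappa|dh_0|^2-|dh_0||df|\big)\ge\kappa h\big(\tfrac12E^2+\tau-C\big)\ge|df|^2+\tau-C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $U:=\log\sigma+Kh$ with $K:=p+C_0+1$. Since $\int_X\Delta(e^{pU})\,\omega^n=0$, Lemma \ref{lem:AY} gives
\begin{equation}\label{eq:int}
0\ge\int_Xe^{pU}\Big(p|dU|^2+\frac{\Delta_0f}{\sigma}-C_0\tau+K\Delta h\Big)\omega^n .
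\end{equation}
We have $e^{pU}\sigma^{-1}\omega^n=e^{(p-1)U+Kh+f}\omega_0^n$, and $|\beta|_0^2\le\sigma|\beta|^2$ for every $1$-form $\beta$. Integrating by parts with respect to $\omega_0$, we find
\begin{align*}
\int_Xe^{pU}\frac{\Delta_0f}{\sigma}\,\omega^n&=-\int_X\frac{e^{pU}}{\sigma}\,g_0\big((p-1)dU+Kdh+df,\,df\big)\,\omega^n\\
&\ge-\int_Xe^{pU}\big(p|dU||df|+K|dh||df|+|df|^2\big)\,\omega^n .
\end{align*}
Insert this and \eqref{eq:h} into \eqref{eq:int}. The terms $K|dh||df|$ cancel, and we obtain
\[
0\ge\int_Xe^{pU}\Big(p\big(|dU|^2-|dU||df|+|df|^2\big)+\tau-KC\Big)\omega^n\ge\int_Xe^{pU}(\tau-KC)\,\omega^n .
\]
The functions $h$ and $f$ are bounded, and $\tau\ge c\,\sigma^{1/n}$ by \eqref{eq:traces}. Hence
\[
\int_X\sigma^{p+1/n}\,\omega_0^n\le C_p\int_X\sigma^p\,\omega_0^n ,
\]
and H\"older's inequality concludes the proof.
\end{proof}

\section{$C^2$-estimates}\label{s:c2}

In this section we prove Theorem \ref{thm:B} by bounding
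\[
u:=e^{f/2}|df|^2+\sigma .
\]
The first step is the identity of Chen and Cheng \cite[\S4]{CC}. It uses only the relation $\Ric(\omega)=\rho-\frac12dd^cf$, and we include its proof.

\begin{lemma}\label{lem:bochner}
Let $B:=|dd^cf|$, so that $B^2=4\sum|f_{j\bar k}|^2$ in a unitary frame for $\omega$. Then
\[
e^{-f/2}\Delta\big(e^{f/2}|df|^2\big)\ge B^2-2|d\Delta f||df|-\big(C\tau+\tfrac12|\Delta f|\big)|df|^2 .
\]
\end{lemma}

\begin{proof}
Write $\Box=\frac12\Delta$ and $q=\frac12|df|^2=f_jf_{\bar j}$. Indices denote covariant derivatives in a unitary frame for $\omega$, and are summed over. The Ricci tensor of $\omega$ is $\rho_{j\bar k}-f_{j\bar k}$, so the Bochner formula reads
\[
\Box q=|f_{jk}|^2+|f_{j\bar k}|^2+2\,\mathrm{Re}\big((\Box f)_jf_{\bar j}\big)+(\rho_{j\bar k}-f_{j\bar k})f_{\bar j}f_k .
\]
By the product rule,
\[
e^{-f/2}\Box(e^{f/2}q)=\Box q+\mathrm{Re}\big(f_{jk}f_{\bar j}f_{\bar k}\big)+f_{j\bar k}f_{\bar j}f_k+\tfrac14q^2+\tfrac12q\,\Box f .
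\]
The two terms $f_{j\bar k}f_{\bar j}f_k$ cancel. Completing the square, we get
\[
e^{-f/2}\Box(e^{f/2}q)=\big|f_{jk}+\tfrac12f_jf_k\big|^2+|f_{j\bar k}|^2+2\,\mathrm{Re}\big((\Box f)_jf_{\bar j}\big)+\rho_{j\bar k}f_{\bar j}f_k+\tfrac12q\,\Box f .
\]
Drop the first term, multiply by $4$, and use $\rho\ge-C\omega_0\ge-C\tau\omega$.
\end{proof}

\begin{prop}\label{prop:u}
There is an integer $N\ge1$, depending only on $n$, such that
\[
\Delta u\ge-C\sigma^N(1+|df|)\,u .
\]
\end{prop}

\begin{proof}
Write $a\lesssim b$ if $a\le C\sigma^mb$ for some $m$ depending only on $n$. Since $\sigma\ge c$, the exponent $m$ can always be increased. By \eqref{eq:traces} we have $\tau\lesssim1$, and the norms of a tensor with respect to $\omega$ and $\omega_0$ are equivalent in the sense of $\lesssim$. In particular,
\[
|d\mu^a|=|\xi_a|\lesssim1,\qquad|Z_af|\lesssim|df|,\qquad|\Delta_0f|\lesssim B,\qquad|\nabla^0\omega|\lesssim\sqrt Q .
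\]
Since $f$ is $\T$-invariant and $Z_af=d^cf(\xi_a)$, Cartan's formula gives $d(Z_af)=-dd^cf(\xi_a,\cdot)$. Hence $|d(Z_af)|\lesssim B$.

Now consider the right-hand side of \eqref{eq:f}. It is an affine combination of $\Lambda\rho$, $g(\xi_a,\xi_b)$ and $Z_af$, whose coefficients are fixed smooth functions of $(x,\mu(x))\in X\times P$. These coefficients and their differentials are $\lesssim1$ in norm. The functions $\Lambda\rho$ and $g(\xi_a,\xi_b)$ are contractions of $g^{-1}$ or $g$ with fixed tensors, so they are $\lesssim1$ and their differentials are $\lesssim1+\sqrt Q$ in norm. Therefore
\[
|\Delta f|\lesssim1+|df|,\qquad|d\Delta f|\lesssim1+|df|+B+\sqrt Q .
\]
Adding the inequality for $\Delta\sigma$ in Lemma \ref{lem:AY} to that of Lemma \ref{lem:bochner}, we get, for some $m=m(n)\geq 1$,
\begin{align*}
\Delta u&\ge cB^2+Q-C\sigma^m\Big((B+\sqrt Q)(1+|df|)+(1+|df|)^3\Big)\\
&\ge-C\sigma^{2m}(1+|df|)^3 ,
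\end{align*}
by Young's inequality. Finally, $(1+|df|)^2\le Cu$ because $\sigma\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\psi$ be the auxiliary potential of $k:=\sigma^{n(2N+1)}$. By \eqref{eq:traces} and Theorem \ref{thm:lp}, we have $c\le\bar k\le C$, and the density $ke^f/\bar k$ is bounded in $L^2$. So $\psi$ is bounded, by Theorem \ref{thm:YK}. By \eqref{eq:aux}, \eqref{eq:h} and $\Delta\varphi=n-\tau$, the function $\chi:=h+\psi-\varphi$ satisfies
\[
|\chi|\le C_2,\qquad\Delta\chi\ge|df|^2+c\,\sigma^{2N+1}-C .
\]
Let $M:=\max_Xu>0$, and let $x_0$ be a maximum point of $u+\frac{M}{4C_2}\chi$. Comparing with a point where $u=M$, we see that $M\le2u(x_0)$. At $x_0$, Proposition \ref{prop:u} gives
\[
\frac{M}{4C_2}\,\Delta\chi\le-\Delta u\le C\sigma^N(1+|df|)\,M .
\]
Dividing by $M$, we obtain at $x_0$
\[
|df|^2+c\,\sigma^{2N+1}\le C+C\sigma^N(1+|df|)\le\tfrac12|df|^2+C\sigma^{2N}+C .
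\]
Thus $\sigma(x_0)$ and $|df|(x_0)$ are bounded, and hence so is $M$. This bounds $\sigma$ and $|df|$ on all of $X$. Since
\[
|dF|\le|df|+C\sum_a|\xi_a|\le|df|+C\sqrt\sigma,
\]
the theorem follows.
\end{proof}

We end with the standard passage to higher derivatives.

\begin{corollary}\label{cor:higher}
We have $C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$ and $\|\varphi\|_{C^m}\le C_m$ for all $m\ge0$. The constants depend only on $m$, the fixed data and an upper bound for $\Ent(\varphi)$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:B} and \eqref{eq:traces}, the two metrics are uniformly equivalent and $f$ is bounded in $C^1$. For the equation $\omega_\varphi^n=e^f\omega_0^n$, bounds on $\|\varphi\|_{C^0}$, on $\Delta_0\varphi$ and on a H\"older norm of $f$ imply a bound on $\|\varphi\|_{C^{2,\gamma}}$ for some $\gamma\in(0,1)$ \cite{Wang,TWWY}.

Suppose that $\varphi$ is bounded in $C^{m,\gamma}$ for some $m\ge2$. Then \eqref{eq:f} is a linear uniformly elliptic equation for $f$ whose coefficients and right-hand side are bounded in $C^{m-2,\gamma}$. The Schauder estimates bound $f$ in $C^{m,\gamma}$. Applying them again to the first derivatives of the Monge--Amp\`ere equation bounds $\varphi$ in $C^{m+1,\gamma}$. We conclude by induction.
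\end{proof}

\end{document}
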